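\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{obs}[theo]{Observation}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Distinct Slopes and a Tur\'an Density without Sparse Hypergraph Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemen derived two lower bounds in extremal combinatorics from coloring theorems of Li--Postle and Cooper--Mubayi. We give short proofs of both that use no outside result.
\begin{itemize}
\item The grid $[n]^2$ contains
$$\Omega\left(\frac{n^{2/3}(\log\log n)^{1/3}}{\log^{1/3}n}\right)$$
points that determine no slope twice. We replace the coloring theorem by one inequality for the independence number, proved by a half-page induction.
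\item The $r$-graph with three edges on $r+1$ vertices has Tur\'an density $\Omega(r^{-2}\log^{1/2}r)$. Here the pigeonhole principle suffices, and it gives $\Omega(r^{-3/2}/\log r)$.
\end{itemize}
\end{abstract}

\section{Introduction}
All hypergraphs in this paper are finite, and their edges have at least two vertices. In a \emph{$k$-graph} all edges have exactly $k$ vertices. A vertex set is \emph{independent} if it contains no edge, and $\alpha(H)$ denotes the largest size of such a set in $H$. Logarithms are natural unless a base is shown.

Clemen~\cite{Cl} obtained two extremal bounds by finding large independent sets in auxiliary hypergraphs. In both cases the gain over the deletion method comes from a general coloring theorem that rests on the semi-random method. Our main purpose is to prove the first bound from scratch, using only induction and linearity of expectation. We also give a short direct proof of the second.

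\subsection{Problem 1: Distinct slopes in the grid}
A set $P\subseteq[n]^2$ has \emph{distinct slopes} if different pairs of its points always determine different slopes, the vertical slope included. Let $g(n)$ be the maximum size of such a set. Erd\H{o}s, Graham, Ruzsa and Taylor~\cite{EGRT} showed that $g(n)=\Omega(n^{1/2})$ and $g(n)=O(n^{4/5})$. Zhang~\cite{Zh} used the deletion method to get $g(n)=\Omega(n^{2/3}/\log^{1/3}n)$. Clemen~\cite[Theorem~1.1]{Cl} gained a further factor $(\log\log n)^{1/3}$ from a theorem of Li and Postle~\cite{LP}. We prove his bound with an explicit constant.

\begin{theo}\label{slopes}
For all sufficiently large $n$,
$$g(n)\geq\frac1{16}\cdot\frac{n^{2/3}(\log\log n)^{1/3}}{\log^{1/3}n}.$$
\end{theo}

\subsection{\texorpdfstring{Problem 2: Three edges on $r+1$ vertices}{Problem 2: Three edges on r+1 vertices}}
Let $H_3^r$ be the $r$-graph with $r+1$ vertices and three edges. Its \emph{Tur\'an density} $\pi(H_3^r)$ is the limit, as $n\to\infty$, of the largest edge density of an $H_3^r$-free $r$-graph on $n$ vertices. It is known that $\pi(H_3^r)\leq1/r$. Sidorenko~\cite{Si} proved $\pi(H_3^r)\geq r^{-2}$, and Clemen~\cite[Theorem~1.2]{Cl} deduced $\pi(H_3^r)=\Omega(r^{-2}\log^{1/2}r)$ from a theorem of Cooper and Mubayi~\cite{CM}. Since then, Yang and Zhu~\cite{YZ} have shown that $\pi(H_3^r)=r^{-1+o(1)}$. The order $\Theta(1/r)$ was established by Pikhurko, Yang and Zhu~\cite{PYZ}, using caps in projective space and random linear maps, and independently by Pickhardt (see~\cite{PYZ}). The next bound is weaker than these recent ones, but it implies Clemen's and takes only a few lines to prove.

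\begin{theo}\label{turan}
For every $r\geq2$,
$$\pi(H_3^r)\geq\frac{1}{3\lceil r^{3/2}\rceil\lceil\log_2r\rceil}.$$
\end{theo}

\subsection{An inequality for triangle-free hypergraphs}
A \emph{triangle} in a hypergraph is a set $T$ of three vertices such that each of the three pairs in $T$ equals $e\cap T$ for some edge $e$. Given vertex weights $w_v$, we write $w(e)=\prod_{v\in e}w_v$. The only tool behind Theorem~\ref{slopes} is the following.

\begin{theo}\label{tool}
Let $H=(V,E)$ be a triangle-free hypergraph and let $0<p<1$. For all weights $w\colon V\to[0,\infty)$,
\begin{equation}\label{main}
2\log(1/p)\,\alpha(H)\geq\sum_{v\in V}w_v\log\frac1{w_v+p}-\sum_{e\in E}w(e).
\end{equation}
\end{theo}

For example, let $k$ be fixed and let $H$ be a triangle-free $k$-graph with at most $d|V|$ edges. Giving every vertex the weight $p=\big(\frac{\log d}{2(k-1)d}\big)^{1/(k-1)}$ yields $\alpha(H)\geq(\frac14-o(1))p|V|$ as $d\to\infty$. Bounds of this order go back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS}; see Verstraete and Wilson~\cite{VW} for a proof that avoids the semi-random method.

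The reweighting step in our proof is not new. It comes from the work of Martinsson and Steiner~\cite{MS} on graphs, which was carried over to hypergraphs in~\cite{Dh,DLMVY,YuZ}. The closest earlier argument is that of Basu, Dhawan, Li, Liu, Luo, Methuku and Vo~\cite{BDL}. They run the algorithm of~\cite{DLMVY} on a triangle-free hypergraph and, following an idea of Johansson, charge the entropy lost by the weights to the products $w(e)$. Proving independence bounds by induction on a potential goes back to Shearer~\cite{Sh}, and a potential in auxiliary vertex weights is used for graphs in~\cite{OAI}.

What we add is the form~\eqref{main}, which serves as its own induction hypothesis. It rests on two choices. First, a vertex of weight $t$ is selected with probability $t/(1+t)$, so the weights need not be bounded. Second, the shift by $p$ inside the logarithm makes the term of a vertex at most $2\log(1/p)$ times this probability. As a result there is no threshold, no set of frozen vertices and no truncation loss to estimate, and we analyze a single coin toss instead of a random process.

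Section~\ref{sec:tool} contains the proof of Theorem~\ref{tool}, and Section~\ref{sec:grid} deduces Theorem~\ref{slopes} from it. Section~\ref{sec:turan}, which can be read on its own, proves Theorem~\ref{turan}.

\section{Proof of Theorem~\ref{tool}}\label{sec:tool}
Put $L=2\log(1/p)$ and $\varphi(t)=t\log\frac1{t+p}$, and let $F(H,w)$ be the right-hand side of~\eqref{main}. For all $t\geq0$ we have
\begin{equation}\label{phi}
\varphi(t)\leq\frac{Lt}{1+t},
\end{equation}
because $\varphi(t)\leq Lt/2$ if $t\leq1$, and $\varphi(t)<0$ if $t>1$.

We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix any vertex $v$, and let $t=w_v$ and $N=\{u:\{u,v\}\in E\}$. Only edges of size two count in the definition of $N$. Toss a coin to define a smaller weighted hypergraph $(H',w')$.
\begin{itemize}
\item With probability $\frac t{1+t}$, \emph{select} $v$. Delete $N$ and all edges that meet $N$. Then remove $v$ from the vertex set and replace each remaining edge $e$ by $e\setminus\{v\}$. Keep the weights.
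\item With probability $\frac1{1+t}$, \emph{reject} $v$. Delete $v$ and all edges that contain $v$. Multiply the weights on $N$ by $1+t$ and keep the others.
\end{itemize}
In both cases the edges of $H'$ have size at least two. They are of the form $e\cap V(H')$ with $e\in E$, so $H'$ is triangle-free. An independent set of $H'$ is independent in $H$, and if $v$ was selected then it stays independent when $v$ is added. Hence, by~\eqref{phi} and induction,
$$L\alpha(H)\geq\frac{Lt}{1+t}+L\,\E\,\alpha(H')\geq\varphi(t)+\E\,F(H',w').$$
It remains to show that $\E\,F(H',w')\geq F(H,w)-\varphi(t)$.

\medskip\noindent\emph{Vertices.} The term of a vertex outside $N\cup\{v\}$ does not change. The expected term of a vertex $u\in N$ is
$$\frac{\varphi((1+t)w_u)}{1+t}=w_u\log\frac1{(1+t)w_u+p}\geq\varphi(w_u)-w_u\log(1+t)\geq\varphi(w_u)-tw_u.$$
Therefore
\begin{equation}\label{vertices}
\E\sum_{u\in V(H')}\varphi(w'_u)\geq\sum_{u\in V\setminus\{v\}}\varphi(w_u)-t\sum_{u\in N}w_u.
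\end{equation}

\noindent\emph{Edges.} An edge $e$ with $v\notin e$ has at most one vertex in $N$, since two such vertices would form a triangle with $v$. If it has none, then it keeps its weight. If it has one, then it survives with probability $1/(1+t)$, and its weight is then $(1+t)w(e)$. Either way its expected contribution is $w(e)$. An edge $e\ni v$ with $|e|\geq3$ has expected contribution at most $\frac t{1+t}w(e\setminus\{v\})\leq w(e)$. Finally, the edges $\{u,v\}$ with $u\in N$ always disappear. Therefore
\begin{equation}\label{edges}
\E\sum_{e\in E(H')}w'(e)\leq\sum_{e\in E}w(e)-t\sum_{u\in N}w_u.
\end{equation}
Subtracting~\eqref{edges} from~\eqref{vertices} gives $\E\,F(H',w')\geq F(H,w)-\varphi(t)$, as required.\qed

\section{Problem 1: Distinct slopes in the grid}\label{sec:grid}
We take a random subset of the grid, remove its few short cycles of trapezoids, and apply Theorem~\ref{tool}. Sampling to remove short cycles is a standard device, used for instance by Duke, Lefmann and R\"odl~\cite{DLR}. The count of trapezoids is due to Zhang~\cite{Zh}. The cutoff $n^{1/3}$ and the resulting codegree bounds are Clemen's~\cite{Cl}. We prove all the estimates we need.

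\subsection{Counting in the grid}
The \emph{direction} of a pair of grid points is the vector $\pm(a,b)$ with coprime integer entries that is parallel to their difference. Its \emph{height} is $\max\{|a|,|b|\}$, which is less than $n$.

\begin{obs}\label{lines}
There are at most $4s$ directions of height $s$. The line through a grid point in such a direction contains at most $n/s$ other grid points.
\end{obs}
\begin{proof}
There are $8s$ integer vectors of maximum norm $s$. Between consecutive grid points on the line, one fixed coordinate changes by $s$.
\end{proof}

\begin{defn}
A direction is \emph{low} if its height is at most $n^{1/3}$, and \emph{high} otherwise. Let $G$ be the $4$-graph on $[n]^2$ whose edges are the unions of two disjoint pairs with the same high direction.
\end{defn}

\begin{lemma}\label{count}
The following bounds hold.
\begin{itemize}
\item[a)] Every grid point is in at most $4n^{4/3}$ pairs with a low direction.
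\item[b)] Every grid point is in at most $4n^4(1+\log n)$ edges of $G$. Hence $|E(G)|\leq n^6(1+\log n)$.
\item[c)] Every set of three grid points is in at most $3n^{2/3}$ edges of $G$. Hence every pair is in at most $3n^{8/3}$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
By Observation~\ref{lines}, a grid point is in at most $4s\cdot n/s=4n$ pairs whose direction has height $s$. This gives a). For each such pair there are at most $n^2\cdot n/s$ pairs with the same direction, and summing $4n^4/s$ over $s\leq n$ gives b). For c), one of the two parallel pairs must lie inside the given triple, which leaves three choices. The fourth point is then on the line through the third point in the same high direction, which leaves at most $n^{2/3}$ choices.
\end{proof}

\subsection{Proof of Theorem~\ref{slopes}}
Let $n$ be large, and set
$$\ell=\log n,\qquad q=n^{-4/3}\ell^{-3/10},\qquad p=\tfrac14\,\ell^{-1/30}(\log\ell)^{1/3}.$$
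Let $R$ contain each grid point independently with probability $q$. The table lists five kinds of \emph{obstructions}. A \emph{loose triangle} consists of three edges whose pairwise intersections are three distinct single points.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|l}
obstruction & points & number in $[n]^2$ & $\E(\text{number in }R)/(qn^2)$\\ \hline
pair with a low direction & 2 & $O(n^2\cdot n^{4/3})$ & $O(\ell^{-3/10})$\\
collinear triple, high direction & 3 & $O(n^4\cdot n^{2/3})$ & $O(\ell^{-3/5})$\\
two edges with $3$ common points & 5 & $O(n^6\ell\cdot n^{2/3})$ & $O(n^{-2/3})$\\
two edges with $2$ common points & 6 & $O(n^6\ell\cdot n^{8/3})$ & $O(\ell^{-1/2})$\\
loose triangle & 9 & $O(n^6\ell\cdot n^4\ell\cdot n^{8/3})$ & $O(\ell^{-2/5})$
\end{tabular}
\end{center}

The first count is Lemma~\ref{count}~a). For the second, choose two points and then a third on their line. For the third and fourth, choose an edge of $G$ and apply Lemma~\ref{count}~c). For the fifth, choose an edge $e$, then an edge $f$ meeting it, and then an edge through a point of $e\setminus f$ and a point of $f\setminus e$. For an obstruction on $j$ points, the last column is the count multiplied by $q^{j-1}/n^2$.

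Delete one point from every obstruction contained in $R$, and let $H$ be the subhypergraph of $G$ induced on the remaining points. All entries of the last column tend to zero, so
$$\E\,|V(H)|=(1-o(1))qn^2\qquad\text{and}\qquad\E\,|E(H)|\leq q^4n^6(1+\ell).$$
Two edges of $H$ share at most one point, so the three edges witnessing a triangle would form a loose triangle. Thus $H$ is triangle-free. Moreover, if two different pairs in $V(H)$ have the same direction, then this direction is high and the pairs are disjoint, because the first two obstructions are absent. Their union is then an edge of $H$. So independent sets of $H$ have distinct slopes, and $g(n)\geq\alpha(H)$.

Apply Theorem~\ref{tool} with all weights equal to $p$, and take expectations:
$$2\log(1/p)\,g(n)\geq pqn^2\left((1-o(1))\log\frac1{2p}-p^3q^3n^4(1+\ell)\right).$$
Here $\log(1/p)$ and $\log\frac1{2p}$ are both $(\frac1{30}+o(1))\log\ell$, while $p^3q^3n^4\ell=\frac1{64}\log\ell$. Consequently
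$$g(n)\geq\left(\frac12-\frac{15}{64}-o(1)\right)pqn^2\geq\frac{pqn^2}4=\frac1{16}\cdot\frac{n^{2/3}(\log\ell)^{1/3}}{\ell^{1/3}},$$
which is the claimed bound.\qed

\section{\texorpdfstring{Problem 2: Three edges on $r+1$ vertices}{Problem 2: Three edges on r+1 vertices}}\label{sec:turan}
We sort the $r$-sets by two checksums. The first is the sum of labels familiar from the codes of Graham and Sloane~\cite{GS}. The idea of adding a second checksum, computed within the classes of equal labels, is outlined in a commented-out passage of the arXiv source of~\cite{PYZ}. We allow only two vertices per class. The second checksum can then be taken from the classical edge-coloring of $K_{2^m}$ with $m$ colors and no monochromatic triangle.

\subsection{The two checksums}
Let $k=\lceil r^{3/2}\rceil$ and $m=\lceil\log_2r\rceil$. Suppose that every $v\in[n]$ has labels $a(v)\in\mathbb Z_k$ and $b(v)\in\{0,1\}^m$. Call an $r$-set $X\subseteq[n]$ \emph{good} if no three of its vertices agree in $a$, and no two agree in both $a$ and $b$. If $b(u)\neq b(v)$, let $d(u,v)\in[m]$ be the first position in which these strings differ. The \emph{type} of a good set $X$ is
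$$\Bigg(\sum_{v\in X}a(v),\ \sum_{\substack{\{u,v\}\in\binom X2\\ a(u)=a(v)}}d(u,v)\Bigg)\in\mathbb Z_k\times\mathbb Z_m.$$

\begin{lemma}\label{free}
The good sets of any one type form an $H_3^r$-free $r$-graph.
\end{lemma}
\begin{proof}
Suppose that $x,y,z$ are distinct elements of an $(r+1)$-set $Y$, and that $Y\setminus\{x\}$, $Y\setminus\{y\}$ and $Y\setminus\{z\}$ are good and of the same type. The first checksum gives $a(x)=a(y)=a(z)$. No other vertex of $Y$ has this label, since $Y\setminus\{x\}$ is good. The second checksums are therefore $S+d(y,z)$, $S+d(x,z)$ and $S+d(x,y)$, where $S$ comes from the pairs in $Y\setminus\{x,y,z\}$. So the three values of $d$ are congruent modulo $m$, and hence equal. In this common position, $b(x)$, $b(y)$ and $b(z)$ have three different bits, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{turan}}
Choose all labels independently and uniformly. A given $r$-set fails to be good with probability at most
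$$\binom r3\frac1{k^2}+\binom r2\frac1{k2^m}\leq\frac16+\frac12=\frac23.$$
So for some labeling at least $\frac13\binom nr$ sets are good, and at least $\frac1{3km}\binom nr$ of them have the same type. As $n$ is arbitrary, Lemma~\ref{free} gives $\pi(H_3^r)\geq\frac1{3km}$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer and E. Szemer\'edi, Extremal uncrowded hypergraphs, \emph{J. Combin. Theory Ser. A} 32 (1982), 321--335.
\bibitem{BDL} A. Basu, A. Dhawan, L. Li, B. Liu, E. Luo, A. Methuku and M.-Q. Vo, On random independent sets and colorings of triangle-free hypergraphs, arXiv:2612.22631.
\bibitem{Cl} F. C. Clemen, Applications of sparse hypergraph colorings, arXiv:2406.01499.
\bibitem{CM} J. Cooper and D. Mubayi, Coloring sparse hypergraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 1165--1180.
\bibitem{Dh} A. Dhawan, Fractional coloring via entropy, arXiv:2603.17730.
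\bibitem{DLMVY} A. Dhawan, L. Li, A. Methuku, M.-Q. Vo and K. Yuan, Random independent sets in uncrowded hypergraphs, arXiv:2610.08707.
\bibitem{DLR} R. A. Duke, H. Lefmann and V. R\"odl, On uncrowded hypergraphs, \emph{Random Structures Algorithms} 6 (1995), 209--212.
\bibitem{EGRT} P. Erd\H{o}s, R. Graham, I. Z. Ruzsa and H. Taylor, Bounds for arrays of dots with distinct slopes or lengths, \emph{Combinatorica} 12 (1992), 39--44.
\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.
\bibitem{LP} L. Li and L. Postle, The chromatic number of triangle-free hypergraphs, preprint, 2022.
\bibitem{MS} A. Martinsson and R. Steiner, Random independent sets in triangle-free graphs, \emph{Forum Math. Sigma} (2025).
\bibitem{OAI} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, 2026, \url{https://github.com/openai/math}.
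\bibitem{PYZ} O. Pikhurko, J. Yang and X. Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.
\bibitem{Sh} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.
\bibitem{Si} A. Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, arXiv:2205.02006.
\bibitem{VW} J. Verstraete and C. Wilson, Independent sets in hypergraphs, arXiv:2409.19908.
\bibitem{YZ} J. Yang and X. Zhu, Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices, arXiv:2608.18924.
\bibitem{YuZ} J. Yu and J. Zhang, Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs, arXiv:2610.06499.
\bibitem{Zh} Z. Zhang, A note on arrays of dots with distinct slopes, \emph{Combinatorica} 13 (1993), 127--128.
\end{thebibliography}

\end{document}
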